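# Certified Screening of Two-Dimensional Ferromagnets from Primitive-Cell Exchange Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Generative pipelines propose hundreds of magnetic monolayers. These are validated by computing the ferromagnetic state alone, or by comparing it with a list of classical spin patterns. We replace this step with a test that provably excludes every competing state of the quantum spin model. The test uses one frustration index $\eta$, obtained from primitive-cell exchange constants. Classical screening accepts a candidate when $\eta\le1$. For half-odd-integer spin $S$, we prove that $\eta\le(2S-1)/(2S+1)$ makes the ferromagnet an exact quantum ground state on every lattice. Integer and mixed spins have similar explicit thresholds. No threshold above $2S/(2S+1)$ is valid, so the safety margin is optimal within a factor of two (9/4 for integer spin). We also prove that a monolayer passing the test strictly is magnetized at positive temperature for any nonzero easy-axis anisotropy. The results are analytical, and no new first-principles data are reported.

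## Introduction

Machine learning has made candidate two-dimensional (2D) magnets plentiful. Elrashidy, Della-Giustina and Yan combined a crystal diffusion model, graph neural network filters and density functional theory (DFT) to obtain 167 low-energy monolayers with a moment of at least $0.5\,\mu_B$ [1]. Their validation considered only ferromagnetic (FM) configurations, since antiferromagnetic (AFM) ones require larger cells. It therefore leaves open whether a candidate has an FM ground state and whether that order survives heating.

Later studies enlarged the list of competitors. Spin-spiral calculations on 192 magnetic monolayers found only 58 ferromagnets [2]. Automated searches now explore collinear energy landscapes [3], and the recent MSD2D database compares about 30 symmetry-selected structures per material [4]. These searches, like the Luttinger–Tisza method [5], compare classical spin arrangements. However, quantum states can undercut a classically stable ferromagnet, for example by binding magnons [6,7]. Curie temperatures are then assigned by simulations or approximate formulas [8,9].

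Rigorous tools address parts of this problem. Coherent-state bounds [10] give the quantum energy only up to an additive error, which cannot identify an exact ground state. Path comparisons [11], the octopus inequality [12] and their descendants [13–15] compare exchange Hamiltonians, with losses that depend on the graph. Order at positive temperature is known for the unfrustrated spin-1/2 easy-axis ferromagnet [16] and for small quantum perturbations of classical models [17]. Neither result covers a frustrated, nearly isotropic monolayer.

In this work, we construct a validation step with a guarantee in three stages. First, we show that the bond energies of any quantum state are squared Euclidean distances up to a factor $1-O(1/S)$. This turns a spin-wave inequality into a many-body inequality. Next, we show that a margin of order $1/S$ is unavoidable. Finally, we convert the many-body inequality into order at positive temperature. To our knowledge, this is the first lattice-independent criterion for quantum ferromagnetism that approaches the exact classical boundary at the optimal rate in $S$.

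## Theoretical Methods

### Spin Model

A monolayer has finitely many spins $S_i$ in each cell of $\mathbb Z^2$, with periodic couplings of finite range. Write the exchange as $J_{ij}=J^+_{ij}-J^-_{ij}$, with FM part $J^+\ge0$ and AFM part $J^-\ge0$. The Hamiltonian is $H=H_+-H_-+H_A$, where

$$H_\pm=\sum_{i<j}J^\pm_{ij}\,(S_iS_j-\mathbf S_i\cdot\mathbf S_j),$$

$$H_A=\sum_{i<j}\lambda_{ij}(S_iS_j-S_i^zS_j^z)+\sum_iK_i\big(S_i^2-(S_i^z)^2\big),\qquad \lambda_{ij},K_i\ge0 .$$

Each bracket is a nonnegative operator that annihilates the all-up and all-down states. We assume that the FM bonds connect the lattice. The anisotropy is *nonzero* if some $\lambda_{ij}>0$, or if some $K_i>0$ with $S_i\ge1$.

### Frustration Index

Define

$$c(S)=\frac{2S-1}{2S+1}\quad(2S\text{ odd}),\qquad c(S)=\frac{2S^2-1}{2S(S+1)}\quad(2S\text{ even}),$$

and set $c_{ij}=[c(S_i)+c(S_j)]/2$. For a function $f$ on the sites, let

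$$L_\pm(f)=\sum_{i<j}S_iS_jJ^\pm_{ij}|f_i-f_j|^2,\qquad \tilde L_-(f)=\sum_{i<j}\frac{S_iS_jJ^-_{ij}}{c_{ij}}|f_i-f_j|^2 .$$

Let $\eta$ and $\tilde\eta$ be the smallest constants such that

$$L_-\le\eta L_+,\qquad \tilde L_-\le\tilde\eta L_+ .$$

For equal spins, $\tilde\eta=\eta/c(S)$. An AFM bond between two spin-1/2 sites gives $\tilde\eta=\infty$.

With $q$ spins per cell, these are inequalities between $q\times q$ Bloch matrices at each wave vector. They then hold on every large periodic supercell. For $q=1$,

$$\eta=\sup_{\mathbf k\ne0}\frac{\sum_{\mathbf R}J^-_{\mathbf R}(1-\cos\mathbf k\cdot\mathbf R)}{\sum_{\mathbf R}J^+_{\mathbf R}(1-\cos\mathbf k\cdot\mathbf R)} .$$

### Affinity of Quantum States

For density matrices, let $F(\rho,\sigma)=\operatorname{Tr}\sqrt\rho\sqrt\sigma$. In the Hilbert–Schmidt norm, $\|\sqrt\rho-\sqrt\sigma\|_2^2=2-2F$. We use two known facts.

**(F1)** $F$ does not decrease when the same subsystem is traced out of both states. This follows from Lieb's concavity theorem [18].

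**(F2)** Let $\psi,\phi$ be unit vectors of a bipartite system. Let $F_L$ and $F_R$ be the affinities of their left and right reduced states. Then $F_L+F_R\ge2|\langle\psi,\phi\rangle|$.

Fact (F2) is a form of the Araki–Yamagami inequality [19]. To verify it, take Schmidt decompositions $\psi=\sum\alpha_mx_m\otimes y_m$ and $\phi=\sum\alpha'_nx'_n\otimes y'_n$. Then

$$2|\langle\psi,\phi\rangle|\le\sum_{m,n}\alpha_m\alpha'_n\big(|\langle x_m,x'_n\rangle|^2+|\langle y_m,y'_n\rangle|^2\big)=F_L+F_R .$$

### Polymer Expansion

Consider finitely many polymers $\Gamma$ with sizes $|\Gamma|$ and complex weights $v(\Gamma)$. They carry a symmetric compatibility relation, under which each polymer is incompatible with itself. Let $Z(v)$ be the sum of $\prod v(\Gamma)$ over compatible families. Let $Z_\Gamma(v)$ be the same sum over polymers compatible with $\Gamma$. The Kotecký–Preiss theorem [20] states:

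**(KP)** If $\sum_{\Gamma'\text{ incompatible with }\Gamma}|v(\Gamma')|e^{|\Gamma'|}\le|\Gamma|$ for every $\Gamma$, then $Z(v)\ne0$ and $|Z_\Gamma(v)/Z(v)|\le e^{|\Gamma|}$.

## Results & Discussion

### Certifying the Ground State

**Theorem 1.** *For any finite set of spins and any couplings with $\tilde\eta<\infty$,*

$$H_-\le\tilde\eta\,H_+ .$$

*Hence the fully polarized state is a ground state of $H$ whenever $\tilde\eta\le1$. If $\tilde\eta<1$, the ground space of $H_+-H_-$ is exactly the multiplet of maximal total spin.*

*Proof.* Represent spin $i$ by $2S_i$ qubits in their symmetric subspace, and fix a unit vector $\psi$. For $i\ne j$, let $X$ swap one qubit of $i$ with one qubit of $j$. The singlet probability $p_{ij}=\langle\psi,(1-X)\psi\rangle/2$ does not depend on which qubits are chosen, and

$$\langle S_iS_j-\mathbf S_i\cdot\mathbf S_j\rangle=4S_iS_j\,p_{ij}.\tag{1}$$

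We construct vectors $\xi_i$ in a Hilbert space such that

$$c_{ij}\,p_{ij}\le\|\xi_i-\xi_j\|^2\le p_{ij}.\tag{2}$$

*Construction.* At each site, call one qubit the probe. Divide the others into sets $A_i$ and $A_i'$ of sizes $a_i=\lfloor S_i-\tfrac12\rfloor$ and $a_i'=2S_i-1-a_i$. Then

$$c(S_i)=\frac12\left(\frac{a_i}{a_i+1}+\frac{a_i'}{a_i'+1}\right).$$

Put $A=\bigcup_iA_i$ and $A'=\bigcup_iA_i'$. Let $\rho_i$ be the reduced state of $A$ together with the probe of site $i$. All the $\rho_i$ act on the same space $\mathcal H_A\otimes\mathbb C^2$. Define $\rho_i'$ likewise using $A'$, and set

$$\xi_i=8^{-1/2}\big(\sqrt{\rho_i},\sqrt{\rho_i'}\big).$$

*Upper bound.* Let $X$ swap the probes of $i$ and $j$. Apply (F2) to $\psi$ and $X\psi$, taking $A$ and probe $i$ as the left subsystem. The left reduced states are $\rho_i$ and $\rho_j$.

The right subsystem contains $A'$ and probe $j$. On these qubits the two vectors reduce to $\rho_j'$ and $\rho_i'$. By (F1),

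$$F(\rho_i,\rho_j)+F(\rho_i',\rho_j')\ge F_L+F_R\ge2(1-2p_{ij}).$$

Therefore $8\|\xi_i-\xi_j\|^2\le4-4(1-2p_{ij})=8p_{ij}$.

*Lower bound.* On $\mathcal H_A\otimes\mathbb C^2$, let $1-R_i$ project onto the states that are symmetric in $A_i$ and the extra qubit. Since $\psi$ is symmetric within site $i$, we have $R_i\sqrt{\rho_i}=0$.

The difference $W=\sqrt{\rho_i}-\sqrt{\rho_j}$ thus satisfies $R_iWR_j=0$. It follows that $R_iW$, $WR_j$ and $(1-R_i)W(1-R_j)$ are mutually orthogonal and sum to $W$. Hence

$$\|W\|_2^2\ge\|R_iW\|_2^2+\|WR_j\|_2^2=\operatorname{Tr}R_i\rho_j+\operatorname{Tr}R_j\rho_i .$$

On states already symmetric in $A_i$,

$$R_i=\frac1{a_i+1}\sum_{\alpha\in A_i}(1-X_\alpha),$$

where $X_\alpha$ swaps qubit $\alpha$ with the extra qubit. In $\rho_j$ the extra qubit belongs to site $j$, so $\operatorname{Tr}R_i\rho_j=2p_{ij}a_i/(a_i+1)$. Adding the term with $i,j$ exchanged and the two primed terms gives $8\|\xi_i-\xi_j\|^2\ge8c_{ij}p_{ij}$. This proves (2).

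*Conclusion.* Apply $\tilde L_-\le\tilde\eta L_+$ to each coordinate of $\xi$. By (1) and (2),

$$\langle H_-\rangle\le4\tilde L_-(\xi)\le4\tilde\eta L_+(\xi)\le\tilde\eta\langle H_+\rangle .$$

Thus $H_+-H_-\ge(1-\tilde\eta)H_+$. Because the FM bonds are connected, the kernel of $H_+$ is the totally symmetric subspace, which $H_-$ also annihilates. ∎

The proof makes no assumption about the competing state. It excludes antiferromagnets with any unit cell, incommensurate spirals, multimagnon condensates and spin liquids at once.

### Optimality of the Margin

For classical unit vectors $\mathbf n_i$, the exchange energy is $\frac12\sum_{a=x,y,z}(L_+-L_-)(n^a)$. This is nonnegative when $\eta\le1$. When $\eta>1$, a small tilt makes it negative. Hence even an exhaustive classical search of the exchange model tests only whether $\eta\le1$.

This condition is also necessary for quantum spins. The one-magnon state $\sum_if_iS_i^-|{\uparrow\cdots\uparrow}\rangle$ has unnormalized exchange energy $2(L_+-L_-)(f)$. It is not sufficient, as the familiar four-spin plaquette shows.

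**Theorem 2.** *For every $S$ and every $t$ with $2S/(2S+1)<t<1$, there is a spin-$S$ monolayer with $\eta\le t$ whose ground state is not fully polarized. This remains true for sufficiently weak anisotropy.*

*Proof.* Join sites $1,2$ to sites $3,4$ by four FM bonds of unit strength. Put AFM bonds of strength $t$ on the diagonals $12$ and $34$. The identity

$$\sum_{i=1,2}\sum_{j=3,4}|f_i-f_j|^2-|f_1-f_2|^2-|f_3-f_4|^2=|f_1+f_2-f_3-f_4|^2$$

gives $L_-\le tL_+$. Tile the plane with these plaquettes and connect them by weak FM bonds, which cannot increase $\eta$.

Now place a singlet on every diagonal. The energy per plaquette is $4S^2-2tS(2S+1)<0$, plus terms proportional to the weak bonds and the anisotropy. The polarized state has energy zero. ∎

Let $c_*(S)$ be the best threshold on $\eta$ that is valid for all spin-$S$ models. For half-odd-integer spin, Theorems 1 and 2 give

$$\frac1{2S+1}\le1-c_*(S)\le\frac2{2S+1}.$$

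For integer spin, the right side is multiplied by $1+1/[4S(S+1)]\le9/8$.

### Order at Positive Temperature

An isotropic monolayer is not magnetized at positive temperature [21], so a ground-state test does not complete the screening. Let $\langle\cdot\rangle^+_{\Lambda,\beta}$ denote the Gibbs state at inverse temperature $\beta$ with all spins outside a box $\Lambda$ fixed up.

**Theorem 3.** *Suppose that $\tilde\eta<1$ and the anisotropy is nonzero. There is a finite $\beta_0$ such that*

$$\langle S_i^z\rangle^+_{\Lambda,\beta}\ge0.9\,S_i$$

*for all $\beta\ge\beta_0$, all boxes $\Lambda$ and all sites $i$.*

Spin reversal gives a second, oppositely magnetized state, so the Curie temperature is positive. The proof adapts the space-time contours of Kennedy [16] and the coarse-graining of relatively bounded perturbations by Yarotsky [22], using Combes–Thomas weights [23]. Theorem 1 takes the place of a small parameter.

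*Proof.* Label basis states by configurations $s=(S_i^z/S_i)_i$ that equal $+1$ far away. Distances between cells are measured in the maximum norm.

Choose $r\ge1$ so that $H=\sum_xh_x$, where $h_x$ collects terms supported in the square $Q_x$ of cells within distance $r$ of $x$. Choose the energy unit so that the absolute row sums of each $h_x$ are at most 1. Each $h_x$ is real, symmetric and invariant under $s\to-s$.

Call $x$ a *defect* unless $s\equiv+1$ or $s\equiv-1$ on $Q_x$. Let $D(s)$ be the set of defects, and let $n_x$ project onto configurations with $x\in D(s)$. Then $h_x=n_xh_xn_x$. The boundary condition says precisely that all defects lie in $\Lambda$ enlarged by $r$. From now on, $H$ acts on this finite-dimensional space.

**Step 1: every defect costs energy.** Theorem 1, applied on a large supercell, gives $H\ge(1-\tilde\eta)H_++H_A$.

Choose, periodically in $x$, a finite cluster that is connected by FM bonds and contains $Q_x$ and one nonzero anisotropy term. Let $Y_x$ be that term plus the terms of $(1-\tilde\eta)H_+$ within the cluster.

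A zero mode of $Y_x$ has maximal spin on the cluster. A maximal-spin state with nonextremal total $S^z$ has nonzero amplitude on every configuration with that total, and one of these has positive anisotropy energy. Since $Y_x$ conserves total $S^z$, its kernel is spanned by the two polarized states. Thus $Y_x\ge\gamma'n_x$ for some $\gamma'>0$.

Each term of $H$ belongs to boundedly many clusters. Summing over $x$ gives

$$H\ge\gamma\sum_xn_x\tag{3}$$

with $\gamma>0$ independent of $\Lambda$.

**Step 2: weighted decay.** Tile the plane with $\ell\times\ell$ blocks $b$, where $\ell\ge4r$, and put

$$u_b(s)=\min\{\ell,\operatorname{dist}(D(s),b)\}.$$

An off-diagonal element of $h_x$ will be called a *move*. A move keeps $x$ a defect and changes $D$ only within distance $2r$ of $x$. It therefore changes each $u_b$ by at most $2r$, and only for the at most 25 blocks within distance $2\ell$ of $x$.

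Fix $\kappa>0$ by $\cosh(50r\kappa)=1+\gamma/2$. Let $\Phi=\sum_b\kappa_bu_b$ be a finite sum with $|\kappa_b|\le\kappa$. The Hermitian part of $e^\Phi h_xe^{-\Phi}$ has entries $h_x(s',s)\cosh[\Phi(s')-\Phi(s)]$. By the Schur test, it is at least $h_x-\gamma n_x/2$.

Together with (3), this gives

$$\|e^\Phi e^{-tPHP}Pe^{-\Phi}\|\le e^{-t\gamma m/2}\tag{4}$$

for any projector $P$ onto a set of configurations that each have at least $m$ defects.

**Step 3: one time slab.** Let $\tau\in[\ell,2\ell]$. The Dyson series writes $e^{-\tau H}$ as an absolutely convergent sum over histories $s(t)$. A history has weight $e^{-\int H(s,s)\,dt}$ times a factor $-H(s',s)$ for each move.

*Mark* a block if $u_b<\ell/2$ initially, or if $u_b=0$ at some time. Let $T_B$ be the sum over histories whose marked set is exactly $B$. We claim that

$$\|T_B\|\le\varepsilon^{|B|},\qquad\varepsilon=8100\,\ell^3e^{50r\kappa-\kappa\ell/2}+e^{-\gamma\ell/18}.\tag{5}$$

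Each marked block has one of three types:

1. $u_b\ge\ell/2$ initially, and $u_b$ later reaches $0$.
2. $u_b<\ell/2$ initially, and $u_b$ later reaches $\ell$.
3. $u_b<\ell/2$ initially, and $u_b<\ell$ throughout.

Fix the types, and let $m_1,m_2,m_3$ be their numbers. A block of type 1 or 2 is *triggered* when $u_b$ first reaches the stated value. Group together the blocks triggered by the same move. Blocks in one group are at most four blocks apart, so there are at most $81^{m_1+m_2}$ groupings.

Fix a grouping into $k$ groups, their order and their trigger times. The remaining sum over histories is

$$U_kV_kU_{k-1}\cdots V_1U_0P_{\rm in}.$$

Here $P_{\rm in}$ imposes the initial conditions. The operator $V_j$ retains the entries of $-H$ that trigger exactly the $j$th group and respect the other constraints. Between triggers, $U_j=e^{-t_jP_jHP_j}P_j$ with $\sum_jt_j=\tau$. The projector $P_j$ requires:

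- $u_b>0$ for unmarked blocks and untriggered type-1 blocks;
- $u_b<\ell$ for type-3 blocks and untriggered type-2 blocks.

Define, using the blocks still untriggered after $j$ groups,

$$\Phi_j=\kappa\sum_{\text{type 2}}u_b-\kappa\sum_{\text{type 1}}u_b,\qquad\text{so that }\Phi_k=0 .$$

Insert these weights between the factors. There are three estimates.

- Initially, $\|e^{\Phi_0}P_{\rm in}\|\le e^{\kappa\ell(m_2-m_1)/2}$.
- At most $25\ell^2$ terms $h_x$ contribute to $V_j$. The Schur test bounds $\|e^{\Phi_j}V_je^{-\Phi_{j-1}}\|$ by $25\ell^2e^{50r\kappa}$, times $e^{-\kappa\ell}$ for each type-2 block in the group.
- A defect is at distance less than $\ell$ from at most nine blocks. Every configuration allowed by $P_j$ thus has at least $m_3/9$ defects. By (4), the weighted $U_j$ together contribute at most $e^{-\gamma\tau m_3/18}$.

Summing over orders and integrating over times gives a factor $\tau^k$, where $k\le m_1+m_2$. The histories with the chosen types therefore contribute at most

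$$\big(81\cdot25\ell^2\tau\,e^{50r\kappa-\kappa\ell/2}\big)^{m_1+m_2}e^{-\gamma\tau m_3/18}.$$

Summing over types proves (5).

**Step 4: separated defects factorize.** Suppose that $D(s)=D_1\cup D_2$ with $\operatorname{dist}(D_1,D_2)\ge2$. We show that $s$ is uniquely a pointwise product $s^1s^2$ with $D(s^1)=D_1$ and $D(s^2)=D_2$.

Assign signs to nearest-neighbor pairs of cells. If $x\in D_1$ and $y\notin D_1$, then $y$ is not a defect, and the pair receives the value of $s$ on $Q_y$. All other pairs receive $+1$.

The product around every plaquette is $+1$, because an even number of its edges leave $D_1$ and these carry equal signs. Hence the signs equal $\nu_x\nu_y$ for a unique function $\nu=\pm1$ that is $+1$ far away. On $Q_x$, define

$$(s^1,s^2)=\begin{cases}(\nu_xs,\ \nu_x),&x\in D_1,\\(\nu_x,\ \nu_xs),&x\notin D_1.\end{cases}$$

These definitions agree for neighboring cells and give the required factorization. Any factorization defines a function $\nu$ with the same edge signs, which proves uniqueness.

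On $Q_x$ with $x\in D_1$, the factor $s^2$ is a constant sign. By spin-reversal symmetry, $h_x$ acts on $s$ as it does on $s^1$. If the distance between $D_1$ and $D_2$ exceeds $\ell$, a move thus changes only one factor, and diagonal energies add.

**Step 5: the polymer gas.** For $\beta\ge\beta_0:=4\ell^3$, write $\beta=M\tau$ with $M=\lfloor\beta/\ell\rfloor\ge4\ell^2$. Call two space-time blocks adjacent if each coordinate differs by at most one, with time taken modulo $M$. A polymer is a connected set of such blocks. Two polymers are compatible if they neither overlap nor contain adjacent blocks.

Split the marked set of a closed history into components. Defects of different components are more than $\ell$ apart at each time. Each mark is caused by a defect in the same block or an adjacent one, and hence by a defect of the same component.

Step 4 therefore factorizes the history, its marks and its weight uniquely over components. Conversely, histories with compatible marked sets multiply to a valid history. Thus

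$$\operatorname{Tr}e^{-\beta H}=Z(w),\qquad w(\Gamma)=\operatorname{Tr}(T_{\Gamma_M}\cdots T_{\Gamma_1}),$$

where $\Gamma_j$ is the part of $\Gamma$ in slab $j$.

Let $\chi$ be the dimension of the Hilbert space of one cell. A configuration with all defects in $B$ is determined by its values within distance $r$ of $B$. So $T_B$ has rank at most $\chi^{4\ell^2|B|}$. Some slab has $|\Gamma_j|\le|\Gamma|/M$, and (5) then gives

$$|w(\Gamma)|\le(\chi\varepsilon)^{|\Gamma|}.$$

The observable $s_i$ at time zero is also a product over components. Therefore $\operatorname{Tr}(s_ie^{-\beta H})=Z(w')$, where $w'$ has $s_i$ inserted in the trace and obeys the same bound.

If either horizontal ray from the cell of $i$ is free of defects, then $s_i=1$. A polymer with $w'\ne w$ must therefore meet both rays in the first slab. If its size is $n$, it contains one of $n$ specified space-time blocks.

Each space-time block has 26 neighbors, so at most $(26e)^n$ polymers of size $n$ contain a given block. Choose $\ell$ so large that $\delta=26e^2\chi\varepsilon\le1/100$. Since $27\sum_{n\ge1}\delta^n<1$, (KP) applies to $w+t(w'-w)$ for all $t\in[0,1]$. Differentiating $\log Z$ in $t$ and integrating gives

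$$\left|\log\frac{Z(w')}{Z(w)}\right|\le2\sum_{n\ge1}n\delta^n<0.03 .$$

The ratio $Z(w')/Z(w)=\langle s_i\rangle^+_{\Lambda,\beta}$ is real, so it exceeds $0.9$. ∎

### Screening Generated Monolayers

The test can follow the FM calculation of Ref. [1] directly. The magnetic force theorem provides exchange constants from the primitive cell [24], and $\eta$ and $\tilde\eta$ follow from small Bloch matrices. There are three outcomes.

1. If $\eta>1$, the exchange model has no fully polarized ground state.
2. If $\tilde\eta<1$, the ground state is ferromagnetic. Any nonzero easy-axis anisotropy then gives order at positive temperature.
3. Otherwise, the candidate needs further study. For equal spins, this window has width $O(1/S)$ in $\eta$, and Theorem 2 shows that it contains classical false positives.

Table 1 gives the thresholds. The examples only indicate which row would apply if the moments reported in Ref. [1] are carried by local spins on the transition-metal atoms.

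**Table 1.** Thresholds on $\eta$ for equal spins.

| $S$ | Certified below | Counterexamples above | Example candidates |
|---|---|---|---|
| 1 | 1/4 | 2/3 | CrBrClO, NiIBr |
| 3/2 | 1/2 | 3/4 | VHClO, V₂SBr₂ |
| 2 | 7/12 | 4/5 | GaFeClO₂ |
| 5/2 | 2/3 | 5/6 | MnBrCl, Mn₂SIBr |

The test also accommodates uncertainty in the exchange constants. Increasing any $J_{ij}$ adds a nonnegative operator, which preserves Eq. (3). Passing the test at the lower ends of the error bars therefore certifies every set of couplings within them.

Several limits should be stated. Reference [1] reports no exchange constants, so we do not certify any of its individual compounds. The guarantees concern the spin model, which omits itinerant, dipolar and Dzyaloshinskii–Moriya effects. Theorem 1 gives no information when an AFM bond joins two spin-1/2 sites. Theorem 3 establishes a positive Curie temperature, but its bound is far too small to estimate that temperature. For particular short-range lattices, tailored path or cluster bounds can exceed the thresholds in Table 1, and Theorem 3 applies equally to any resulting inequality $H_-\le\theta H_+$ with $\theta<1$.

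### Conclusions

We have turned the magnetic validation stage of a 2D discovery pipeline into a certificate for the underlying quantum spin model. A primitive-cell inequality excludes all competing ground states. Together with any nonzero easy-axis anisotropy, it also implies spontaneous magnetization at positive temperature. The required margin beyond classical stability is of order $1/S$ on every lattice, and this order is optimal. Determining the exact threshold $c_*(S)$ and applying the test to existing databases remain open tasks.
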